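\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\titleformat{\section}[block]{\centering\scshape\large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\bfseries}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\itshape}{\normalfont\thesubsubsection.}{.5em}{}[.]

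\title{A short proof of the existence of multi-solitons for the focusing Logarithmic Non-Linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ferriere's theorem on the existence and rigidity of multi-Gaussons for the focusing logarithmic Schr\"odinger equation, with the same Gaussian rate of convergence in $H^1 \cap \mathcal{F}(H^1)$. The localized conservation laws and the bootstrap of the original argument are replaced by one relative energy and a linear Gronwall inequality. The proof applies unchanged to sums of arbitrary Gaussian solutions. It therefore improves the known convergence of multi-gaussians from $L^2$ to $H^1 \cap \mathcal{F}(H^1)$, as Ferriere expected.
\end{abstract}

\section{Introduction}

\subsection{Setting}

This note concerns the focusing \emph{Logarithmic Non-Linear Schr\"odinger Equation}
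\begin{equation} \label{eq:nls}
    i \, \partial_t u + \frac{1}{2} \Delta u + \lambda u \ln \abs{u}^2 = 0, \qquad x \in \R^d, \quad d \geq 1, \quad \lambda > 0,
\end{equation}
proposed by Bia{\l}ynicki-Birula and Mycielski \cite{BM}. See \cite{Carles} for a survey, and \cite{CG} for the very different case $\lambda < 0$. The equation has an explicit stationary solution, the \emph{Gausson} $e^{d/2 - \lambda \abs{x}^2}$, which is orbitally stable \cite{Caz83, Ardila}. It also has many Gaussian solutions whose shape oscillates in time. Ferriere \cite{F21} constructed solutions which behave like a sum of such objects as $t \to +\infty$. Our purpose is to obtain his results by a simpler argument.

\subsection{The Logarithmic Non-Linear Schr\"odinger Equation}

The energy space and the energy are
\begin{equation*}
    W \coloneqq \{ v \in H^1 (\R^d) : \abs{v}^2 \ln \abs{v}^2 \in L^1 (\R^d) \}, \qquad
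    E (v) \coloneqq \frac{1}{2} \norm{\nabla v}_{L^2}^2 - \lambda \int \abs{v}^2 (\ln \abs{v}^2 - 1) \diff x.
\end{equation*}
We also use the Hilbert space $\Sigma \coloneqq H^1 \cap \mathcal{F} (H^1)$, with
$\norm{v}_\Sigma^2 \coloneqq \norm{v}_{L^2}^2 + \norm{\nabla v}_{L^2}^2 + \norm{\abs{x} v}_{L^2}^2$.
It is contained in $W$ and compactly embedded in $L^2$. The only result on \eqref{eq:nls} that we use without proof is the classical Cauchy theory.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1 and Lemme 2.2.1]{CH}; see also \cite[Theorem 9.3.4]{Caz03}}] \label{th:cauchy}
    Each initial datum in $W$ generates a unique solution $u \in \mathcal{C}_b (\R, W)$ of \eqref{eq:nls}. The quantities $\norm{u(t)}_{L^2}$ and $E(u(t))$ are constant, and two such solutions satisfy
    \begin{equation} \label{eq:lip}
        \norm{u(t) - \tilde{u}(t)}_{L^2} \leq e^{2 \lambda \abs{t-s}} \norm{u(s) - \tilde{u}(s)}_{L^2}, \qquad s, t \in \R.
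    \end{equation}
\end{theorem}

From now on, a \emph{solution} is a solution in $\mathcal{C}_b (\R, W)$. The Gaussian solutions were found in \cite{BM}; the next statement is checked in Appendix \ref{app:gauss}.

\begin{prop} \label{prop:gauss}
    Let $A^{\mathrm{in}}$ be a complex symmetric $d \times d$ matrix with positive definite real part. The solution of
    \begin{equation} \label{eq:ode}
        \dot{A} = - i A^2 + 2 i \lambda \Re A, \qquad A(0) = A^{\mathrm{in}},
    \end{equation}
    is global and bounded, and the eigenvalues of $\Re A(t)$ stay in a compact subset of $(0, \infty)$. Set $D(t) \coloneqq \det \Re A(t) / \det \Re A^{\mathrm{in}}$ and $\Phi (t) \coloneqq \int_0^t \bigl( \frac{1}{2} \Tr \Re A - \frac{\lambda}{2} \ln D - d \lambda \bigr) \diff s$. Then \eqref{eq:nls} is solved by
    \begin{equation*}
        B^{A^{\mathrm{in}}} (t,x) \coloneqq D(t)^{1/4} \exp \Bigl[ \frac{d}{2} - i \Phi (t) - \frac{1}{2} x^\top A(t) x \Bigr].
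    \end{equation*}
\end{prop}

For $\omega, \theta \in \R$ and $x_0, v \in \R^d$, the symmetries of the equation give the further solutions\footnote{In the arXiv version of \cite{F21}, the two terms of the phase involving $v$ are printed with the opposite signs. The signs used here are those of the Galilean invariance of \eqref{eq:nls}.}
\begin{equation} \label{eq:family}
    B^{A^{\mathrm{in}}}_{\omega, x_0, v, \theta} (t,x) \coloneqq \exp \Bigl[ \omega + i \Bigl( \theta + 2 \lambda \omega t + v \cdot x - \frac{\abs{v}^2}{2} t \Bigr) \Bigr] B^{A^{\mathrm{in}}} (t, x - x_0 - v t).
\end{equation}
When $A^{\mathrm{in}} = 2 \lambda I_d$, the matrix $A$ is constant and \eqref{eq:family} is a travelling Gausson, denoted by $G_{\omega, x_0, v, \theta}$.

\subsection{Main results}

Fix $N \geq 2$ (the case $N = 1$ is trivial) and parameters $\omega_k, \theta_k \in \R$, $x_k, v_k \in \R^d$ for $1 \leq k \leq N$. We assume throughout that
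\begin{equation*}
    v_* \coloneqq \min_{j \neq k} \, \abs{v_j - v_k} > 0.
\end{equation*}

\subsubsection{Existence of multi-Gaussons}

Multi-solitons of Schr\"odinger equations were first obtained by inverse scattering \cite{ZS}. Without integrability, one usually solves the equation backward from a sequence of final times and controls the error through localized conservation laws \cite{Merle, MMT, MM, CL}. Ferriere adapted this method to \eqref{eq:nls}, although $E$ is not of class $\mathcal{C}^2$, and proved the following theorem. Bensaid \cite{Bensaid} recently extended his scheme to subcritical perturbations of the logarithm.

\begin{theorem}[Multi-Gaussons, \cite{F21}] \label{th:gaussons}
    Let $G \coloneqq \sum_k G_{\omega_k, x_k, v_k, \theta_k}$. There is exactly one solution $u$ of \eqref{eq:nls} such that, for some $T \in \R$,
    \begin{equation*}
        \norm{u(T+t) - G(T+t)}_\Sigma \leq e^{- \frac{\lambda (v_* t)^2}{4}} \qquad \text{for all } t \geq 0.
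    \end{equation*}
    It belongs to $L^\infty_{\mathrm{loc}} (\R, \Sigma)$, and $e^{\lambda (v_* t)^2 / 8} \norm{u(t) - G(t)}_\Sigma$ is bounded on $[0, \infty)$.
\end{theorem}

\subsubsection{Existence of multi-gaussians}

Let $A_1^{\mathrm{in}}, \dots, A_N^{\mathrm{in}}$ be as in Proposition \ref{prop:gauss}, let $A_k (t)$ be the corresponding solutions of \eqref{eq:ode}, and set
\begin{equation*}
    B_k \coloneqq B^{A_k^{\mathrm{in}}}_{\omega_k, x_k, v_k, \theta_k}, \qquad B \coloneqq \sum_k B_k, \qquad \sigma_- \coloneqq \frac{1}{2} \inf_{t,k} \, \min \operatorname{spec} \Re A_k (t) > 0.
\end{equation*}

\begin{theorem}[Multi-gaussians] \label{th:main}
    There is exactly one solution $u$ of \eqref{eq:nls} such that, for some $T \in \R$,
    \begin{equation} \label{eq:main}
        \norm{u(T+t) - B(T+t)}_\Sigma \leq e^{- \frac{\sigma_- (v_* t)^2}{4}} \qquad \text{for all } t \geq 0.
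    \end{equation}
    It belongs to $L^\infty_{\mathrm{loc}} (\R, \Sigma)$, and $e^{\sigma_- (v_* t)^2 / 8} \norm{u(t) - B(t)}_\Sigma$ is bounded on $[0, \infty)$. For any other solution $\tilde{u}$, there is $c > 0$ such that $\norm{\tilde{u}(t) - B(t)}_{L^2} \geq c \, e^{-2 \lambda t}$ for all large $t$.
\end{theorem}

Theorem \ref{th:gaussons} is the case $A_k^{\mathrm{in}} = 2 \lambda I_d$, for which $\sigma_- = \lambda$. So we only prove Theorem \ref{th:main}.

\begin{rem}
    For general Gaussians, \eqref{eq:main} is proved in \cite{F21} with $L^2$ in place of $\Sigma$, and convergence in $\Sigma$ is stated there as an expectation. The related superposition principles of \cite{F20, CD, CuH} are also $L^2$ statements.
\end{rem}

\subsection{Scheme of the proof and outline}

We keep the backward construction of \cite{Merle, MM, F21}: we let $u$ coincide with $B$ at a large time and estimate $w = u - B$ at earlier times. We also keep the $L^2$ and weighted computations of \cite{F21}, which rest on an inequality of Cazenave and Haraux, and we merge them into one.

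The difference lies in the estimate of $\nabla w$, which takes up most of \cite{F21}. There, the mass and the momentum are localized around each Gausson by a moving partition of unity, and the resulting action is used in a bootstrap. We use instead
\begin{equation*}
    H \coloneqq E(u) - E(B) - 2 \Re \int i \, \partial_t B \; \overline{w} \diff x.
\end{equation*}
Since $2 i \, \partial_t B = \sum_k E'(B_k)$, this is a \emph{relative energy} in the sense of Dafermos and DiPerna \cite{Dafermos, DiPerna}; see \cite{GLT} for Hamiltonian flows. It controls $\norm{\nabla w}_{L^2}^2$ up to lower order terms, and its time derivative contains no derivative of $w$. The singularity of the logarithm is then harmless, for the following reason. The second derivative of the nonlinearity at $B_k$ has size $1 / \abs{B_k}$, but the Taylor remainder is tested against $\partial_t B_k$, which is a polynomial times $B_k$. Inequality \eqref{eq:remainder} below expresses this cancellation.

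All the estimates are linear and hold at every time. Hence we need no partition of unity, no bootstrap, no separation time and no separate compactness argument.

In Section \ref{sec:approx}, we reduce the existence of $u$ to a uniform estimate and collect some elementary inequalities. The uniform estimate is proved in Section \ref{sec:unif}, and rigidity in Section \ref{sec:rigidity}.

\subsection*{Notation}

The letter $C$ stands for absolute constants. The letter $C_0$ stands for constants that may depend on $d$, $\lambda$ and the $B_k$, but on nothing else. We write $\norm{\cdot}$ for the $L^2$ norm, $\langle a, b \rangle \coloneqq \Re \int a \overline{b} \diff x$ (also for duality pairings), and $t_+ \coloneqq \max (t, 0)$. Finally,
\begin{equation*}
    f(z) \coloneqq z \ln \abs{z}^2, \qquad F(z) \coloneqq \abs{z}^2 (\ln \abs{z}^2 - 1), \qquad \mu (t,x) \coloneqq (1 + t^2 + \abs{x}^2)^{1/2},
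\end{equation*}
with $f(0) = F(0) = 0$.

\section{Approximate solutions and preliminary estimates} \label{sec:approx}

\subsection{Passing to the limit}

For $n \in \mathbb{N}$, let $u_n$ be the solution with $u_n (n) = B(n)$.

\begin{prop}[Uniform estimates] \label{prop:unif}
    There is $K > 0$ such that, for all $n \in \mathbb{N}$ and all $t \in (- \infty, n]$,
    \begin{equation} \label{eq:unif}
        \norm{u_n (t) - B(t)}_\Sigma \leq \exp \Bigl[ K (1 + \abs{t}) - \frac{\sigma_- (v_* t_+)^2}{4} \Bigr].
    \end{equation}
\end{prop}

\begin{proof}[Proof of the existence part of Theorem \ref{th:main}]
    The sequence $u_n (0)$ is bounded in $\Sigma$, so a subsequence converges in $L^2$ to some $u_{\mathrm{in}} \in \Sigma \subset W$. Let $u$ be the solution with $u(0) = u_{\mathrm{in}}$. By \eqref{eq:lip}, $u_n (t) \to u(t)$ in $L^2$ along this subsequence, for every $t$. By weak lower semicontinuity of the norm of $\Sigma$, the bound \eqref{eq:unif} holds for $u$ and all $t \in \R$. This gives $u \in L^\infty_{\mathrm{loc}} (\R, \Sigma)$ and the boundedness of $e^{\sigma_- (v_* t)^2 / 8} \norm{u(t) - B(t)}_\Sigma$ on $[0,\infty)$. It also gives \eqref{eq:main}, as soon as $T > 0$ satisfies $\sigma_- v_*^2 T \geq 2 K$ and $\sigma_- v_*^2 T^2 \geq 4 K (1 + T)$.
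\end{proof}

\subsection{Pointwise inequalities}

On $\mathbb{C} \simeq \R^2$, the function $F$ is $\mathcal{C}^1$ with gradient $2f$. For $z \neq 0$, the differential of $f$ is the symmetric $\R$-linear map
\begin{equation} \label{eq:Df}
    Df(z) h = h \ln \abs{z}^2 + 2 z \Re (h/z).
\end{equation}
Its singularity at $0$ is logarithmic, so $f$ is absolutely continuous on every segment.

\begin{lem} \label{lem:pointwise}
    For all $a, b, h \in \mathbb{C}$ (with $b \neq 0$ in \eqref{eq:remainder}),
    \begin{align}
        \bigl\lvert \Im \bigl( (f(a+h) - f(a)) \, \overline{h} \bigr) \bigr\rvert &\leq 2 \abs{h}^2, \label{eq:CH} \\
        F(a+h) - F(a) - 2 \Re \bigl( f(a) \overline{h} \bigr) &\leq 2 \abs{h}^2 \bigl( 1 + \ln (\abs{a} + \abs{h}) \bigr), \label{eq:taylor} \\
        \abs{f(a+b) - f(a) - f(b)} &\leq C \sqrt{\abs{a} \abs{b}}, \label{eq:additive} \\
        \abs{b} \, \abs{f(a+h) - f(a) - Df(b) h} &\leq C \bigl( \abs{h}^2 + \abs{b} \abs{a - b} \bigr). \label{eq:remainder}
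    \end{align}
    Here the right-hand side of \eqref{eq:taylor} is $0$ when $h = 0$.
\end{lem}

Inequality \eqref{eq:CH} is from \cite{CH} and \eqref{eq:taylor} is from \cite{F21}. Inequality \eqref{eq:additive} is a variant of the quasi-additivity of $z \ln \abs{z}$ used by Kalton and Peck \cite{KP}, and it replaces the interaction estimates of \cite{F20}. We prove all four.

\begin{proof}
    By \eqref{eq:Df}, the number $\overline{h} \, Df(z) h$ differs from $\abs{h}^2 \ln \abs{z}^2$ by at most $2 \abs{h}^2$. Integrating its imaginary part along $z = a + sh$, $0 \leq s \leq 1$, gives \eqref{eq:CH}. Integrating its real part against $2 (1-s) \diff s$ gives \eqref{eq:taylor}, by Taylor's formula.

    For $b \neq 0$ we have $f(bz) = b \, (f(z) + z \ln \abs{b}^2)$ and $Df(b) (bh) = b \, (2 \Re h + h \ln \abs{b}^2)$. The terms with $\ln \abs{b}^2$ cancel in \eqref{eq:additive} and in \eqref{eq:remainder}, so in both we may take $b = 1$. In \eqref{eq:additive} we may also assume, by symmetry, that $\abs{a} \leq 1$. Then $f(1) = 0$, $\abs{f(1+a)} \leq C \abs{a}$ and $\abs{f(a)} \leq C \sqrt{\abs{a}}$, which proves \eqref{eq:additive}.

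    For \eqref{eq:remainder}, set $g(z) \coloneqq f(z) - 2 \Re (z - 1)$ and $r \coloneqq \abs{a - 1}$. We have to show that
    \begin{equation*}
        \abs{g(a+h) - g(a)} \leq C (\abs{h}^2 + r).
    \end{equation*}
    The function $g$ is continuous, grows less than quadratically, and is smooth near $1$ with $g(1) = 0$ and $Dg(1) = 0$. Hence $\abs{g(z)} \leq C \abs{z-1}^2$ on $\mathbb{C}$.
    \begin{itemize}
        \item If $r \leq 2 \abs{h} + 4$, then $r^2 \leq 2 r \abs{h} + 4r$, so $r^2 \leq 4 \abs{h}^2 + 8 r$. Thus $\abs{g(a+h)} + \abs{g(a)} \leq C (\abs{h}^2 + r)$.
        \item If $r > 2 \abs{h} + 4$, then $1 \leq \abs{z} \leq 2r$ on the segment $[a, a+h]$. There, $\abs{Dg(z)} \leq 4 + 2 \ln (2r) \leq C \sqrt{r}$. Thus $\abs{g(a+h) - g(a)} \leq C \abs{h} \sqrt{r} \leq C (\abs{h}^2 + r)$. \qedhere
    \end{itemize}
\end{proof}

\subsection{Interaction of the Gaussians}

Set $x_k^* (t) \coloneqq x_k + t v_k$. Each $B_k$ is smooth and does not vanish, and $\partial_t B_k / B_k$ is a polynomial of degree at most $2$ in $x - x_k^*(t)$. Its coefficients are bounded in time by Proposition \ref{prop:gauss}. Therefore
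\begin{equation} \label{eq:Bk}
    \abs{B_k} \leq C_0 \, e^{- \sigma_- \abs{x - x_k^* (t)}^2}, \qquad \abs{\partial_t B_k} \leq C_0 \, \mu^2 \abs{B_k}.
\end{equation}
The sum $B$ satisfies
\begin{equation} \label{eq:B}
    2 i \, \partial_t B = - \Delta B - 2 \lambda f(B) + 2 \lambda R, \qquad R \coloneqq f(B) - \sum_k f(B_k).
\end{equation}
Every error term will be bounded by the single quantity
\begin{equation*}
    I(t) \coloneqq \sum_{j \neq k} \int \mu^2 \abs{B_j} \abs{B_k} \diff x.
\end{equation*}

\begin{lem} \label{lem:interaction}
    For all $t \in \R$, we have $\norm{\mu R (t)}^2 \leq C_0 \, I(t)$ and $I(t) \leq C_0 \exp \bigl[ C_0 \abs{t} - \frac{1}{2} \sigma_- (v_* t)^2 \bigr]$.
\end{lem}

\begin{proof}
    Apply \eqref{eq:additive} with $a = B_1 + \dots + B_{k-1}$ and $b = B_k$, and sum over $2 \leq k \leq N$. This gives $\abs{R}^2 \leq C_0 \sum_{j \neq k} \abs{B_j} \abs{B_k}$, hence the first bound. Next, let $m$ be the midpoint of $x_j^*$ and $x_k^*$. By \eqref{eq:Bk} and the parallelogram identity,
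    \begin{equation*}
        \int \mu^2 \abs{B_j} \abs{B_k} \diff x \leq C_0 \, e^{- \frac{\sigma_-}{2} \abs{x_j^* - x_k^*}^2} \int \mu^2 e^{- 2 \sigma_- \abs{x - m}^2} \diff x \leq C_0 (1 + t^2) \, e^{- \frac{\sigma_-}{2} \abs{x_j^* - x_k^*}^2}.
    \end{equation*}
    The second bound follows, since $\abs{x_j^* - x_k^*}^2 \geq (v_* t)^2 - C_0 \abs{t}$ for $j \neq k$.
\end{proof}

\section{Uniform estimates} \label{sec:unif}

Fix $n$ and write $u \coloneqq u_n$, $w \coloneqq u - B$. By \eqref{eq:B},
\begin{equation} \label{eq:w}
    2 i \, \partial_t w = - \Delta w - 2 \lambda \bigl( f(u) - f(B) + R \bigr), \qquad w(n) = 0.
\end{equation}
Define
\begin{equation*}
    X(t) \coloneqq \norm{\mu w (t)}^2, \qquad H(t) \coloneqq E(u(t)) - E(B(t)) - \langle 2 i \, \partial_t B(t), w(t) \rangle.
\end{equation*}
We will prove the three following estimates for all $t \leq n$.

\begin{prop}[Weighted estimate] \label{prop:weight}
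    The function $X$ is locally bounded on $(-\infty, n]$, and
    \begin{equation*}
        X(t) \leq C_0 \int_t^n \bigl( X + \norm{\nabla w}^2 + I \bigr) \diff s.
    \end{equation*}
\end{prop}

\begin{prop}[Coercivity] \label{prop:coercive}
    $\norm{\nabla w (t)}^2 \leq 4 H(t) + C_0 \bigl( X(t) + I(t) \bigr)$.
\end{prop}

\begin{prop}[Variation of the relative energy] \label{prop:variation}
    $\displaystyle \abs{H(t)} \leq C_0 \int_t^n (X + I) \diff s$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
    Set $Y \coloneqq X + \norm{\nabla w}^2 \geq \norm{w}_\Sigma^2$ and $Z(t) \coloneqq \int_t^n (Y + I) \diff s$. The three propositions give $Y \leq C_0 (I + Z)$. Thus $- Z' \leq C_0 (I + Z)$ almost everywhere, with $Z(n) = 0$, and Gronwall's lemma yields
    \begin{equation*}
        Y(t) \leq C_0 \, I(t) + C_0 \int_t^\infty e^{C_0 (s-t)} I(s) \diff s.
    \end{equation*}
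    Now use Lemma \ref{lem:interaction}. For $s \geq t$ we have $s^2 \geq t_+^2 + (s - t_+)^2$, and both $\abs{s}$ and $s - t$ are at most $\abs{s - t_+} + \abs{t}$. Integrating in the variable $s - t_+$, we get $Y(t) \leq C_0 \exp [ C_0 \abs{t} - \frac{1}{2} \sigma_- (v_* t_+)^2 ]$. This is \eqref{eq:unif}.
\end{proof}

The time derivatives below are justified as follows. We have $u \in \mathcal{C} (\R, H^1)$, $H^1 \subset L^{2 + 2/d}$ and $\abs{f(z)} \leq C_0 (1 + \abs{z}^{1 + 1/d})$. So $f(u)$ is locally bounded in time with values in $L^2 + L^\infty$. Let $\varphi$ be a $\mathcal{C}^1$ function of time with values in the Schwartz class. By \eqref{eq:w}, $\varphi w \in \mathcal{C} (\R, H^1) \cap W^{1, \infty}_{\mathrm{loc}} (\R, H^{-1})$. The functions $\norm{\varphi w}^2$ and $\langle \varphi, w \rangle$ are locally Lipschitz, and their derivatives are given almost everywhere by the product rule and \eqref{eq:w}.

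\subsection{The weighted estimate}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
    For $\rho > 0$, let $\mu_\rho \coloneqq \mu \, e^{- \mu / \rho}$. This weight is a Schwartz function of $x$, it satisfies $\abs{\nabla_{t,x} \mu_\rho} \leq 1$, and it increases to $\mu$ as $\rho \to \infty$. By \eqref{eq:w},
    \begin{equation*}
        \frac{1}{2} \frac{\diff}{\diff t} \norm{\mu_\rho w}^2 = \int \mu_\rho \, \partial_t \mu_\rho \, \abs{w}^2 + \Im \int \mu_\rho \overline{w} \, \nabla \mu_\rho \cdot \nabla w - \lambda \Im \int \mu_\rho^2 \bigl( f(u) - f(B) + R \bigr) \overline{w}.
    \end{equation*}
    The Cauchy--Schwarz inequality, \eqref{eq:CH} and Lemma \ref{lem:interaction} give
    \begin{equation*}
        \Bigl\lvert \frac{\diff}{\diff t} \norm{\mu_\rho w}^2 \Bigr\rvert \leq C_0 \bigl( \norm{\mu_\rho w}^2 + \norm{w}^2 + \norm{\nabla w}^2 + I \bigr).
    \end{equation*}
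    Since $w(n) = 0$, Gronwall's lemma bounds $\norm{\mu_\rho w}$ on compact time intervals, uniformly in $\rho$. By monotone convergence, $X$ is locally bounded. It remains to integrate the last inequality over $[t, n]$, let $\rho \to \infty$, and use $\norm{w}^2 \leq X$.
\end{proof}

\subsection{Coercivity of the relative energy}

\begin{proof}[Proof of Proposition \ref{prop:coercive}]
    Expand $\norm{\nabla B + \nabla w}^2$ in $E(u)$ and use \eqref{eq:B}. The terms $\langle \nabla B, \nabla w \rangle$ cancel, and
    \begin{equation*}
        H = \frac{1}{2} \norm{\nabla w}^2 - \lambda \int \Bigl( F(B + w) - F(B) - 2 \Re \bigl( f(B) \overline{w} \bigr) \Bigr) \diff x - 2 \lambda \langle R, w \rangle.
    \end{equation*}
    Since $\abs{B} \leq C_0$, inequality \eqref{eq:taylor} bounds the integrand from above by $C_0 (\abs{w}^2 + \abs{w}^{2 + 2/d})$. Conservation of mass gives $\norm{w(t)} \leq \norm{B(n)} + \norm{B(t)} \leq C_0$. So, by the Gagliardo--Nirenberg inequality,
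    \begin{equation*}
        \int \abs{w}^{2 + 2/d} \diff x \leq C_0 \norm{w}^{1 + 2/d} \norm{\nabla w} \leq C_0 \norm{w} \norm{\nabla w}.
    \end{equation*}
    Young's inequality now yields $H \geq \frac{1}{4} \norm{\nabla w}^2 - C_0 (\norm{w}^2 + \norm{R}^2)$. Finally, $\norm{w}^2 \leq X$ and $\norm{R}^2 \leq C_0 I$.
\end{proof}

\subsection{Variation of the relative energy}

\begin{proof}[Proof of Proposition \ref{prop:variation}]
    We differentiate the three terms of $H$. The first one is constant. For the second one, \eqref{eq:B} and $\langle i \, \partial_t B, \partial_t B \rangle = 0$ give
    \begin{equation*}
        \frac{\diff}{\diff t} E(B) = \langle - \Delta B - 2 \lambda f(B), \partial_t B \rangle = - 2 \lambda \langle \partial_t B, R \rangle.
    \end{equation*}
    For the third one, we differentiate in time the equation of each $B_k$, which is allowed because $B_k$ is smooth and does not vanish:
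    \begin{equation*}
        2 i \, \partial_t^2 B = - \Delta \partial_t B - 2 \lambda \sum_k Df(B_k) \, \partial_t B_k.
    \end{equation*}
    We combine this with \eqref{eq:w}. The two Laplacians cancel and $Df(B_k)$ is symmetric, so
    \begin{align*}
        \frac{\diff}{\diff t} \langle 2 i \, \partial_t B, w \rangle &= \langle 2 i \, \partial_t^2 B, w \rangle - \langle \partial_t B, 2 i \, \partial_t w \rangle \\
        &= - 2 \lambda \sum_k \langle \partial_t B_k, Df(B_k) w \rangle + 2 \lambda \langle \partial_t B, f(u) - f(B) + R \rangle.
    \end{align*}
    In $H'$ the terms containing $R$ cancel as well, and we obtain the identity
    \begin{equation} \label{eq:identity}
        H' = - 2 \lambda \sum_k \bigl\langle \partial_t B_k, \; f(B + w) - f(B) - Df(B_k) w \bigr\rangle.
    \end{equation}
    Now use $\abs{\partial_t B_k} \leq C_0 \mu^2 \abs{B_k}$, and then \eqref{eq:remainder} with $a = B$, $b = B_k$, $h = w$:
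    \begin{equation*}
        \abs{H'} \leq C_0 \sum_k \int \mu^2 \bigl( \abs{w}^2 + \abs{B_k} \abs{B - B_k} \bigr) \diff x \leq C_0 (X + I).
    \end{equation*}
    Since $H(n) = 0$, integrating over $[t, n]$ finishes the proof.
\end{proof}

\section{Rigidity property} \label{sec:rigidity}

The last step is the one of \cite{F21}.

\begin{proof}[End of the proof of Theorem \ref{th:main}]
    Let $u$ be the solution constructed in Section \ref{sec:approx}, and let $\tilde{u} \neq u$ be another solution. Then $2c \coloneqq \norm{\tilde{u}(0) - u(0)}$ is positive. By \eqref{eq:lip}, for $t \geq 0$,
    \begin{equation*}
        \norm{\tilde{u}(t) - B(t)} \geq 2 c \, e^{- 2 \lambda t} - \norm{u(t) - B(t)}.
    \end{equation*}
    By \eqref{eq:main}, the right-hand side is at least $c \, e^{-2 \lambda t}$ for large $t$. In particular, $\tilde{u}$ cannot satisfy \eqref{eq:main} for any $T$.
\end{proof}

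\appendix

\section{Proof of Proposition \ref{prop:gauss}} \label{app:gauss}

Write $A = P + iQ$ with $P, Q$ real and symmetric. Then \eqref{eq:ode} reads $\dot{P} = PQ + QP$, $\dot{Q} = Q^2 - P^2 + 2 \lambda P$. As long as $P$ is positive definite,
\begin{equation*}
    (\Tr P)' = 2 \Tr (PQ), \qquad (\ln \det P)' = 2 \Tr Q, \qquad \bigl( \Tr (Q P^{-1} Q) \bigr)' = 4 \lambda \Tr Q - 2 \Tr (PQ).
\end{equation*}
So $\Tr (Q P^{-1} Q) + \sum_{\ell=1}^d (p_\ell - 2 \lambda \ln p_\ell)$ is constant, where the $p_\ell$ are the eigenvalues of $P$. The first term is nonnegative. The function $p - 2 \lambda \ln p$ is bounded below and tends to $+ \infty$ at $0$ and at $\infty$. Hence the $p_\ell$ stay in a compact subset of $(0, \infty)$, the matrix $Q$ stays bounded, and $A$ is global.

Finally, substituting $\beta (t) \, e^{- x^\top A(t) x / 2}$ in \eqref{eq:nls} gives \eqref{eq:ode} together with $i \dot{\beta} / \beta = \frac{1}{2} \Tr A - \lambda \ln \abs{\beta}^2$. Since $(\ln D)' = 2 \Tr Q$, the last equation is solved by $\beta = D^{1/4} e^{d/2 - i \Phi}$. \qed

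\end{document}
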